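# Short proofs for subsequence matching with generalised gap constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manea, Richardsen and Schmid proved that subsequence matching with generalised gap constraints is NP-complete, and W[1]-hard in the pattern length. We give much shorter proofs of stronger statements by storing information in the residues of text positions. NP-hardness needs only one letter and one three-state constraint language. W[1]-hardness follows from one application of the Chinese remainder theorem. We also give short proofs of their upper and lower bounds for non-intersecting constraints.

## 1. The problem and the results

Write $[n]=\{1,\dots,n\}$. An instance of **Match** consists of a text $w$ of length $n$, a pattern $p$ of length $m\le n$, and $K\ge1$ constraints $(i,j,L)$. Here $1\le i<j\le m$, $L$ is a language, and each pair $(i,j)$ carries at most one constraint.

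An *embedding* is a strictly increasing map $e:[m]\to[n]$ with $w[e(i)]=p[i]$ for all $i$. It is *valid* if $w[e(i)+1..e(j)-1]\in L$ for every constraint $(i,j,L)$. The question is whether a valid embedding exists.

There are two versions of the problem.

- **Regular.** Each $L$ is given by a DFA.
- **Semilinear.** Each $L$ consists of the words whose length lies in a given finite union of linear sets $L(x_0;x_1,\dots,x_q)=x_0+x_1\mathbb N_0+\dots+x_q\mathbb N_0$. The size of the constraint is the number of integers listed.

Constraints on $(i,j)$ and $(i',j')$ *intersect* if $i<i'<j<j'$.

### Previous results

The main hardness theorem of Manea, Richardsen and Schmid [1, Section 1 and Theorems 4.2–4.3] has two parts. Both hold over a binary alphabet.

- **Both versions are NP-complete**, even for DFAs with at most 8 states or semilinear constraints of constant size. The proof for DFAs reduces from 1-in-3-SAT. It uses variable blocks, clause blocks, separators and three constraint languages, followed by a case analysis.
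- **Both versions are W[1]-hard with parameter $m$**, the semilinear one even for constraints of constant size. The proof finds a submatrix of a flattened adjacency matrix, using four families of constraints and an argument that rows stay aligned. Constant size requires a further Turing reduction.

For non-intersecting constraints, [1, Theorems 5.2–5.3] gives an $O(n^\omega K)$ algorithm, with an extra $O(n^2K\log\log n)$ term in the regular version. Here $O(n^\omega)$ is the time to multiply Boolean $n\times n$ matrices. That paper also excludes time $O(n^gK^h)$ with $g+h<3$ under the Strong Exponential Time Hypothesis (SETH).

Amarilli, Manea, Ringleb and Schmid [2, Section 6] later proved NP-completeness for interval length constraints together with the language $\{aa,\varepsilon\}$. By a nontrivial modification of that reduction, they obtained NP-completeness for one fixed regular language over two letters. I know of no other proofs of these results.

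### What is new

**Theorem 1 (main theorem).** The following hold for both versions of Match.

**(a)** The problem is NP-complete, even over a one-letter alphabet and with the same fixed language in every constraint. This language has a 3-state DFA and semilinear size 4.

**(b)** The problem is W[1]-hard with parameter $m$ under many-one reductions, even over a binary alphabet. In the semilinear version, constraints of size 2 suffice.

**Theorem 2.** The following hold for both versions of Match with non-intersecting constraints.

**(a)** Unless SETH fails, there is no $O(n^gK^h)$ algorithm with $g+h<3$, even for three letters and three fixed constraint languages.

**(b)** The problem can be solved in time $O(n^\omega K)$.

The main contribution is the proof of Theorem 1. Each part is a single direct reduction that covers both versions. The statement is also stronger than before:

- the NP-hardness alphabet drops from two letters in [1, 2] to one;
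- the 8 states of [1] drop to 3;
- the Turing reduction becomes a many-one reduction.

The proof of Theorem 2 keeps the strategy of [1] and removes most of its machinery. I do not revisit the other algorithms of [1], for few constraints or bounded vertex separation number.

No lemma of [1] or [2] is used. The hardness proofs rely on three standard facts.

- 3-Colourability is NP-complete [3].
- Clique is W[1]-hard, parameterised by the clique size [4].
- Call three 0/1-vectors *orthogonal* if no coordinate is 1 in all three. The problem 3-OV asks whether three lists of $N$ vectors of dimension $d$ contain an orthogonal triple, with one vector from each list. Unless SETH fails, it has no $O(N^{3-\varepsilon}\operatorname{poly}(d))$ algorithm for any $\varepsilon>0$ ([5]; [6, Theorem 3.1]).

**Notation.** Our reductions constrain only distances. We write $\langle i,j,D\rangle$ for the constraint $e(j)-e(i)\in D$, which says that the gap length lies in $D-1$. Put

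$$T=\{x\ge1 : 3\nmid x\}.$$

The corresponding set of gap lengths is $L(0;3)\cup L(1;3)$. Over any alphabet, it is recognised by the 3-state DFA that counts modulo 3.

## 2. Proof of the main theorem

Both versions are in NP: guess $e$ and check each gap. For a linear set $L(x_0;x_1,\dots,x_q)$, membership of $z=0,\dots,n$ can be tabulated in that order. Indeed, $z$ is a member exactly when $z=x_0$ or some $z-x_i$ with $i\ge1$ is a member.

### (a) NP-hardness

Given a graph $G$ on $[N]$ with at least one edge, take

$$p=\mathtt a^{N},\qquad w=\mathtt a^{3N},\qquad \langle i,j,T\rangle\ \text{ for each edge } ij \text{ with } i<j.$$

An embedding $e$ is valid exactly when $i\mapsto e(i)\bmod 3$ is a proper colouring of $G$. Every map $[N]\to\mathbb Z/3$ arises in this way from an embedding: choose $e(i)\in\{3i-2,3i-1,3i\}$ with the required residue. So a valid embedding exists if and only if $G$ is 3-colourable. ∎

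Reading colours as residues is a classical idea in periodic scheduling; see Odijk [7].

### (b) W[1]-hardness

Let $G$ be a graph on $[N]$ in which we seek a clique of size $k$, where $2\le k\le N$. Put

$$r=\tbinom k2,\qquad Q=N(N+1),\qquad M=rQ.$$

Say that an integer $x$ *names* the unique pair $(u,v)\in[N]\times[N+1]$ with

$$x\equiv u \pmod N,\qquad x\equiv v\pmod{N+1}.$$

By the Chinese remainder theorem, any $Q$ consecutive integers name all such pairs.

**The instance.** The text has length $2M$, and its first half is $1^N0^{M-N}$. A position $x>M$ carries 1 if $x$ names a pair of adjacent vertices, and 0 otherwise. The pattern is $1^{k+r}$. Number the pairs $i<j$ in $[k]$ by $t=1,\dots,r$. For the $t$-th pair, impose

$$\langle i,\;k+t,\;M+N\mathbb N_0\rangle\qquad\text{and}\qquad\langle j,\;k+t,\;M+(N+1)\mathbb N_0\rangle.$$

**A valid embedding gives a clique.** Every constraint forces a distance of at least $M$. So its left end is mapped into the first half of $w$, hence into $[N]$, and its right end into the second half. In particular, $e(1)<\dots<e(k)$ are vertices. Since $N$ and $N+1$ divide $M$, the constraints for the $t$-th pair imply that $e(k+t)$ names $(e(i),e(j))$. As $w[e(k+t)]=1$, these two vertices are adjacent.

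**A clique gives a valid embedding.** Given a clique $v_1<\dots<v_k$, put $e(i)=v_i$. For the $t$-th pair, choose $e(k+t)$ in the interval $(M+(t-1)Q,\;M+tQ]$ so that it names $(v_i,v_j)$. This is an embedding. The two constrained distances are multiples of $N$ and $N+1$ respectively. Both exceed $M-N$, so both are at least $M$, as required.

**Size.** The sets of gap lengths are $L(M-1;N)$ and $L(M-1;N+1)$. They have size 2 and DFAs with $O(M)$ states. The construction takes polynomial time, and $m=k+\binom k2$ depends only on $k$. ∎

Using one selector for each vertex and each edge of the clique is standard [8]. The moduli $N$ and $N+1$ also occur in [1], where they locate the columns and the diagonal of a matrix.

## 3. Non-intersecting constraints

### Proof of Theorem 2(a)

The mirrored text and the pigeonhole argument below come from [1]. The simplification is to treat the distinction between real and padding vectors as an ordinary coordinate. A single test modulo 3 then checks orthogonality and also coordinates the two halves of the text.

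**Padding.** Let $A,B,C$ be a 3-OV instance with $N$ vectors per list. Replace each $a\in A$, $b\in B$, $c\in C$ by $1a1$, $1b1$, $0c0$ respectively. This does not change which triples are orthogonal. Let $d$ be the new dimension, and call these vectors *real*.

Add $N-1$ *dummy* vectors $0^d$ at each end of $B$, and $N-1$ dummy vectors $1^d$ at each end of $C$. A triple with a dummy $b$ is always orthogonal. A triple with a real $b$ and a dummy $c$ never is, because of the first coordinate.

**The text.** Encode the bit 0 as $010$ and the bit 1 as $001$. The *row* of a vector consists of the codes of its bits, followed by $000$. Let $W_B$ and $W_C$ be the concatenations of the rows of the padded lists, and put

$$w=\operatorname{reverse}(W_C)\;\#\;W_B.$$

Each bit is represented by a single letter 1. If coordinate $u$ of the $j$-th vector has value $\beta$, then its letter is at distance

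$$3(d+1)(j-1)+3u-1+\beta$$

from $\#$. This formula gives three facts.

1. Two 1s on the same side of $\#$ are at distance at most 4 exactly when they represent consecutive coordinates of one vector.
2. In $W_B$, the distance from the last 1 of row $j$ to the first 1 of row $j'>j$ is $6+3(d+1)(j'-j-1)+\beta'-\beta$. Here $\beta$ and $\beta'$ are 1 for a real row and 0 for a dummy row. So the distance lies in $T\cup\{6\}$ if and only if $j'=j+1$ or exactly one of the two rows is real.
3. Two 1s on opposite sides of $\#$, representing bits $\beta$ and $\gamma$, are at a distance congruent to $\beta+\gamma-2$ modulo 3. This distance lies in $T$ if and only if $\beta\gamma=0$.

**The pattern.** Let $p=1^{Nd}\,\#\,1^{Nd}$. Divide each half into $N$ blocks of $d$ letters. Number the blocks, and the letters within each block, from $\#$ outwards. Impose these constraints:

- (C1) Neighbouring letters in a block are at distance at most 4.
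- (C2) In the right half, the last letter of a block and the first letter of the next block are at a distance in $T\cup\{6\}$.
- (C3) Whenever $a_i[u]=1$, the $u$-th letters of the two blocks numbered $i$ are at a distance in $T$.

Constraints (C1) and (C2) join neighbouring pattern positions, and the constraints (C3) are concentric. So no two constraints intersect.

**Correctness.** Every embedding maps $\#$ to $\#$. By Fact 1, it satisfies (C1) exactly when it maps each block onto the $d$ ones of a row. Such embeddings correspond to choices of rows $x_1<\dots<x_N$ of $B$ and $y_1<\dots<y_N$ of $C$. By Fact 3, (C3) says exactly that every triple $(a_i,b_{x_i},c_{y_i})$ is orthogonal.

Suppose a valid embedding exists. If all $b_{x_i}$ were dummies, then (C2) and Fact 2 would make them $N$ consecutive dummies, which do not exist. So some $b_{x_i}$ is real. Orthogonality then forces $c_{y_i}$ to be real, and we have a solution of the 3-OV instance.

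Conversely, let $(a_i,b_x,c_y)$ be an orthogonal triple of real vectors, so that $N\le x,y\le 2N-1$. Put $x_i=x$ and $y_i=y$. On both sides, send the earlier blocks to the dummy rows $1,\dots,i-1$ and the later blocks to the dummy rows $2N,\dots,3N-1-i$. Fact 2 gives (C2). All $N$ triples are orthogonal, which gives (C3).

The instance is built in time $O(Nd)$, and $n,K=\Theta(Nd)$. Its three distance sets are fixed and ultimately periodic, so they have descriptions of constant size in both versions. An $O(n^gK^h)$ algorithm would therefore solve 3-OV in time $O(Nd+(Nd)^{g+h})$. For $g+h<3$, this refutes SETH. ∎

### Proof of Theorem 2(b)

As in [1], we compose partial embeddings by Boolean matrix multiplication. One splitting rule replaces the construction and traversal of the Hasse diagram of the constraints.

We use the model of [1]: a word RAM, an integer alphabet, semilinear constraints of size at most $n$, and DFAs of size at most $n^2$.

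**Constraint matrices.** For a constraint $(s,t,L)$, let $X_{s,t}[x,y]=1$ exactly when $x<y$ and $w[x+1..y-1]\in L$. This matrix can be computed in $O(n^2)$ time. For a semilinear constraint, use the tabulation from Section 2. For a regular constraint, run the DFA from every text position.

Each DFA step takes constant time by the standard lazy-initialisation trick. Store a pointer to each transition in an uninitialised array indexed by state and letter. On lookup, accept an entry only if it points to a listed transition with that state and letter.

For an unconstrained pair $(s,t)$, let $X_{s,t}[x,y]=1$ exactly when $x<y$.

**The recursion.** *Mark* the pattern positions $1$ and $m$, and all endpoints of constraints. For marked $s<t$, let $P_{s,t}[x,y]=1$ exactly when $p[s..t]$ has an embedding with $s\mapsto x$ and $t\mapsto y$ that satisfies all constraints within $[s,t]$. The instance is positive if and only if $P_{1,m}\ne0$.

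Suppose first that no marked position lies strictly between $s$ and $t$. Then $P_{s,t}[x,y]=1$ exactly when $X_{s,t}[x,y]=1$, $w[x]=p[s]$, $w[y]=p[t]$, and $p[s+1..t-1]$ is a subsequence of $w[x+1..y-1]$. For each $x$, one greedy scan decides this for all $y$. The total time is $O(n^2)$.

Otherwise, let $q$ be the largest position with $s<q<t$ such that $(s,q)$ is constrained. If there is none, let $q$ be the first marked position after $s$. No constrained pair $(i,j)\ne(s,t)$ satisfies $s\le i<q<j\le t$:

- If $i=s$, then $q<j<t$, contradicting the choice of $q$.
- If $i>s$, then $q$ is not the first marked position after $s$. So $(s,q)$ is constrained, and it intersects $(i,j)$.

Thus every constraint within $[s,t]$, other than one on $(s,t)$, lies within $[s,q]$ or within $[q,t]$. Gluing embeddings at the image of $q$ gives

$$P_{s,t}=(P_{s,q}\cdot P_{q,t})\wedge X_{s,t},$$

where the product is Boolean and $\wedge$ is entrywise.

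There are at most $2K+2$ marked positions, so the binary recursion tree for $P_{1,m}$ has at most $2K+1$ leaves. Each node costs $O(n^\omega)$, including a scan of the $K\le n^2$ constraints to find $q$. The total time is $O(n^\omega K)$. ∎
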